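\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}
\usepackage[UKenglish]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf R}
\newcommand{\bE}{\mathbf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\KL}{\mathrm D}
\newcommand{\I}{\mathrm I}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\ci}{\perp\!\!\!\perp}

\title{A classification of path space Markov boundaries for elliptic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
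\subjclass[2020]{60J60, 60H10, 60G35, 94A17, 82C31}

\begin{document}

\begin{abstract}
We determine which smooth elliptic diffusions have exterior and interior histories that are independent given a boundary history. The noise may be correlated and state dependent, provided that the covariance of the boundary noise depends on the boundary state alone. On a finite window, and for any initial law, the answer is a list of pointwise identities on the coefficients together with factorisation of the initial law. These identities force the boundary to split into orthogonal sensory and active directions. For a stationary diffusion, the conditional mutual information over a window of length $T$ is zero, positive and bounded, equal to $\gamma T+O(1)$ with $\gamma>0$, or infinite, and each case has an explicit local criterion. The first two cases are exactly those in which conditional independence holds over the whole time axis. This extends the inverse spectral density criterion from linear to nonlinear diffusions.
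\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Divide the coordinates of a diffusion
\begin{equation}\label{sde}
 \dd Z_t=v(Z_t)\,\dd t+\sigma(Z_t)\,\dd W_t,\qquad Z_t=(Y_t,B_t,X_t),
\end{equation}
into an exterior $Y$, a boundary $B$ and an interior $X$. The boundary may screen the two sides over a finite window,
\begin{equation}\label{window}
 Y_{[0,T]}\ci X_{[0,T]}\mid B_{[0,T]},
\end{equation}
or, when the process is stationary, over the whole time axis,
\begin{equation}\label{axis}
 Y_\R\ci X_\R\mid B_\R .
\end{equation}
The failure of \eqref{window} is measured by the gap $\G_T=\I(Y_{[0,T]};X_{[0,T]}\mid B_{[0,T]})$. Sakthivadivel \cite{Sak} shows that, if the conditional laws are dominated by products, then \eqref{window} is equivalent to additive separation of a path log likelihood. That paper also proves \eqref{window} for sensor-actuator systems with factorised initial law, and interprets $\G_T/T$ as a distinguishability rate. It leaves open when domination holds, which coefficients give a separated likelihood, and when the rate exists or vanishes. We answer these questions for smooth elliptic diffusions whose boundary noise depends only on the boundary state, as it does in the observation and sensor-actuator models of \cite{Sak}.

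For nonlinear systems, the coefficient conditions known to us are sufficient conditions read from a graph. Gibbs descriptions of interacting diffusions go back to \cite{Deu,CRZ}. Lacker, Ramanan and Wu \cite{LRW} prove a second-order Markov random field property for trajectories and show by example that the first-order property can fail. Boeken and Mooij \cite{BM} prove the $\sigma$-separation Markov property for paths, and the $d$-separation property for a class of additive noise equations; an asymmetric variant is given in \cite{KKM}. Screening by a sensorimotor history was pointed out in \cite{VRB}, and the different problem of independence under the invariant law is studied in \cite{BDH}. Our main concern is necessity.

For stationary Gaussian processes an exact criterion is classical: \eqref{axis} holds when the exterior-interior block of the inverse spectral density vanishes, and only then \cite{Dah,FS}. In the nonlinear theory this role will be played by the reciprocal characteristics of Krener and Clark \cite{Kre,Cla}, which determine the bridges of a diffusion. We also borrow coupling by change of measure from \cite{ATW,Wan}. The passage to the whole axis needs a conditional ergodic theorem of the kind established in \cite{vH,TvH}, and we prove the version required here.

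To describe the results, put $a=\sigma\sigma^\top$ and define a metric, a one-form and a function by
\begin{equation}\label{data}
 g=a^{-1},\qquad \theta=(gv)\cdot\dd z,\qquad
 V=\tfrac12v^\top gv+\tfrac12\sum_{i,j}a_{ij}\,\partial_i\theta_j .
\end{equation}
Call such an object \emph{separated} if it is the sum of one defined on the $(y,b)$-space and one defined on the $(b,x)$-space. Theorem \ref{thm-window} says that \eqref{window} holds if and only if $g,\theta,V$ are separated and $Y_0\ci X_0\mid B_0$. For a stationary process with density $\pi$, under an integrability assumption, Theorem \ref{thm-class} gives the following table, in which the first applicable row is to be read.
\[
\begin{array}{l|l|l}
 \text{separated objects}&\text{gap for }T>0&\text{property \eqref{axis}}\\ \hline
 g,\ \theta,\ V,\ \log\pi&\G_T=0&\text{holds}\\
 g,\ \dd\theta,\ V&0<\G_T\leqslant\text{constant}&\text{holds}\\
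 g&\G_T=\gamma T+O(1),\ \gamma>0&\text{fails}\\
 \text{all other cases}&\G_T=\infty&\text{fails}
\end{array}
\]
The second row contains systems whose exterior and interior act directly on each other.

\section{Preliminaries on conditional information}

All random elements take values in standard Borel spaces, and $\KL(P\|Q)$ denotes relative entropy. If $P$ is the law of $(A,C,E)$, its \emph{factorised law} is $P^\otimes=P_{A\mid E}\otimes P_{C\mid E}\otimes P_E$, and $\I(A;C\mid E)=\KL(P\|P^\otimes)$. This vanishes exactly when $A\ci C\mid E$. We use the chain rule \cite{Wyn}
\[
 \I(A;C,D\mid E)=\I(A;D\mid E)+\I(A;C\mid D,E)
\]
and two of its consequences: for measurable maps $f,f'$,
\begin{align}
 \I(A;C\mid D,E)&\leqslant\I(A;C,D\mid E),\label{move}\\
 \I(A;C\mid E,f(A),f'(C))&\leqslant\I(A;C\mid E).\label{pin}
\end{align}
The chain rule for relative entropy also gives
\begin{equation}\label{var}
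 \I(A;C\mid E)\leqslant\bE\,\KL\bigl(\Law(C\mid A,E)\,\|\,\nu_E\bigr),\qquad
 \I(A;C\mid E)\leqslant\KL(P\|Q),
\end{equation}
for any kernel $\nu$ and any law $Q$ under which $A\ci C\mid E$.

The next lemma is the likelihood criterion of \cite{Sak}, in the form we need.

\begin{lemma}\label{lem-rn}
Let $P$ and $R$ be equivalent laws of $(A,C,E)$, with $A\ci C\mid E$ under $R$. The same independence holds under $P$ if and only if
\[
 \log(\dd P/\dd R)=\alpha(A,E)+\beta(C,E)
\]
almost surely, for some real measurable functions $\alpha,\beta$.
\end{lemma}

\begin{proof}
Put $L=\dd P/\dd R$. Given $E$, the conditional law under $P$ has density $L/\bE_R[L\mid E]$ with respect to a product measure. If $L$ splits as stated, this conditional law is a product. Conversely, if it is a product, its density is the product of its marginal densities, so that $L=\bE_R[L\mid A,E]\,\bE_R[L\mid C,E]/\bE_R[L\mid E]$.
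\end{proof}

\section{It\^o systems and separated coefficients}

\subsection{The equation and its likelihood}

The state space is $\R^{d_Y}\times\R^{d_B}\times\R^{d_X}$, with points $z=(y,b,x)$. We assume the following throughout.
\begin{enumerate}
\item[(H1)] The matrix $a$ is smooth and uniformly positive definite, and it is bounded together with each of its derivatives.
\item[(H2)] The block $a_{BB}$ depends only on $b$.
\item[(H3)] The drift $v$ is smooth, and \eqref{sde} does not explode from any starting point.
\end{enumerate}
Let $P_\mu$ be the law of \eqref{sde} with initial law $\mu$, and let $R_\mu$ be the corresponding law with $v=0$. We write $\G_T(\mu)$ for the gap under $P_\mu$, and replace $\mu$ by $z$ when it is the point mass at $z$.

We use three standard facts. First, a driftless diffusion whose diffusion matrix satisfies (H1) has a strictly positive density at each positive time \cite{Fri}. Second, by Girsanov's theorem and non-explosion, $P_\mu$ and $R_\mu$ are equivalent on $[0,T]$. In Stratonovich form, with the notation \eqref{data}, the log likelihood is
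\begin{equation}\label{ell}
 \ell_T(Z)=\log\frac{\dd P_\mu}{\dd R_\mu}=\int_0^T\theta(Z_t)\circ\dd Z_t-\int_0^TV(Z_t)\,\dd t .
\end{equation}
Third, if $\dd Z'_t=\alpha_t\,\dd t+\sigma(Z'_t)\,\dd W_t$ with $\alpha$ progressively measurable and $Z'_0\sim\mu$, then
\begin{equation}\label{energy}
 \KL\bigl(\Law(Z'_{[0,T]})\,\|\,R_\mu\bigr)\leqslant\frac12\bE\int_0^T\alpha_t^\top g(Z'_t)\alpha_t\,\dd t .
\end{equation}
This is F\"ollmer's energy bound (see \cite{Leh} for $\sigma=I$). It follows by switching $\alpha$ off when its energy reaches a given level, applying Girsanov's theorem, and using lower semicontinuity of relative entropy.

\subsection{Separated tensors}

\begin{defn}
A function, differential form or metric $S$ is separated if $S=S^Y+S^X$, where $S^Y$ is pulled back from the $(y,b)$-space and $S^X$ from the $(b,x)$-space.
\end{defn}

Thus $S^Y$ contains neither $x$ nor $\dd x$. Consider the four maps sending $\xi=(y,y',b,x,x')$ to
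\[
 p_{11}\xi=(y,b,x),\quad p_{12}\xi=(y,b,x'),\quad p_{21}\xi=(y',b,x),\quad p_{22}\xi=(y',b,x'),
\]
and define the mixed difference
\[
 \delta S=p_{11}^*S-p_{12}^*S-p_{21}^*S+p_{22}^*S .
\]
Let $\bar S$ be the pullback of $\delta S$ to the subspace $y'=0$, $x'=0$. Then $S-\bar S$ is separated, and $\delta$ annihilates separated tensors. Hence $S$ is separated if and only if $\delta S=0$, and if and only if $\bar S=0$. On forms, both operations commute with $\dd$.

Write $H=(Y,X)$ and $h=(y,x)$, and put
\[
 \Lambda=\begin{pmatrix}\Lambda_Y\\ \Lambda_X\end{pmatrix}=a_{HB}a_{BB}^{-1},\qquad \Gamma=a_{HH}-\Lambda a_{BH}.
\]
Separation of the metric can be read from the covariance of the noise.

\begin{lemma}\label{lem-g}
The metric $g$ is separated if and only if
\begin{equation}\label{noise}
 \partial_x(a_{YY},a_{YB})=0,\qquad\partial_y(a_{XX},a_{XB})=0,\qquad a_{YX}=a_{YB}a_{BB}^{-1}a_{BX}.
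\end{equation}
\end{lemma}

\begin{proof}
By (H2), \eqref{noise} says that $\Gamma=\operatorname{diag}(\Gamma_Y,\Gamma_X)$, that $\Gamma_Y,\Lambda_Y$ depend only on $(y,b)$, and that $\Gamma_X,\Lambda_X$ depend only on $(b,x)$. Block inversion gives
\begin{equation}\label{schur}
 g=\dd b^\top a_{BB}^{-1}\dd b+(\dd h-\Lambda\,\dd b)^\top\Gamma^{-1}(\dd h-\Lambda\,\dd b),
\end{equation}
so these conditions make $g$ separated. The converse follows from $\Gamma=g_{HH}^{-1}$ and $\Lambda=-g_{HH}^{-1}g_{HB}$, where $g_{HH}^{-1}$ is the inverse of the block $g_{HH}$.
\end{proof}

\subsection{Doubling and steering}

\begin{defn}
The doubled diffusion $\Xi=(Y,Y',B,X,X')$ is the solution of
\begin{equation}\label{double}
\begin{aligned}
 \dd B&=a_{BB}(B)^{1/2}\dd W^B,\\
 \dd H&=\Lambda(Z)\,\dd B+\Gamma(Z)^{1/2}\dd W^H,\\
 \dd H'&=\Lambda(Z')\,\dd B+\Gamma(Z')^{1/2}\dd W^{H'},
\end{aligned}
\end{equation}
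where $H'=(Y',X')$, $Z'=(Y',B,X')$, and the Brownian motions are independent.
\end{defn}

Both $Z$ and $Z'$ are driftless diffusions with matrix $a$. The coefficient matrix of $\Xi$ is square and block triangular, and it is bounded with bounded inverse. Hence $\Xi_t$ has a strictly positive density for $t>0$.

Suppose that $g$ is separated, and write $W^H=(W^Y,W^X)$. Then $Y$ is a function of $(Y_0,B,W^Y)$ and $X$ is a function of $(X_0,B,W^X)$, while $B$ is independent of $H_0$ given $B_0$. Consequently, under $R_\mu$ and on any window $[0,T]$,
\begin{equation}\label{ref}
 Y\ci X\mid(B,Z_0),\qquad\text{and}\qquad Y\ci X\mid B\iff Y_0\ci X_0\mid B_0 .
\end{equation}
In this case all four processes $p_{ij}\Xi$ are driftless diffusions with matrix $a$.

The next lemma, a form of the coupling in \cite{ATW,Wan}, brings two solutions together at a finite cost in energy.

\begin{lemma}\label{lem-steer}
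Let $\sigma$ be bounded and $L$-Lipschitz for the Hilbert--Schmidt norm, and let $\dd Z_r=\alpha_r\dd r+\sigma(Z_r)\dd W_r$ on $[s,t]$. Given an initial value $Z'_s$ with $\bE|Z_s-Z'_s|^2<\infty$, solve on $[s,t)$
\[
 \dd Z'_r=(\alpha_r+\Delta_r)\,\dd r+\sigma(Z'_r)\,\dd W_r,\qquad\Delta_r=\frac{Z_r-Z'_r}{t-r}.
\]
Then $\bE|\Delta_r|^2\leqslant e^{L^2(t-s)}\bE|\Delta_s|^2$, and $Z'$ extends continuously with $Z'_t=Z_t$. If the rows of $\sigma$ for a group of coordinates depend only on that group, and $Z_s,Z'_s$ agree in that group, then $Z,Z'$ agree in it throughout.
\end{lemma}

\begin{proof}
The equation for $Z-Z'$ has Lipschitz coefficients on compact subintervals of $[s,t)$, so it is uniquely solvable. It\^o's formula gives
\[
 \dd\Delta_r=\frac{\sigma(Z_r)-\sigma(Z'_r)}{t-r}\,\dd W_r ,
\]
and the integrand has norm at most $L|\Delta_r|$. Gronwall's lemma yields the bound. Thus $\Delta$ is an $L^2$-bounded martingale and converges almost surely, so $Z_r-Z'_r=(t-r)\Delta_r\to0$. For the last assertion, apply the same bound to the group alone.
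\end{proof}

\section{Necessity of separated noise}

We first show that a finite gap forces the noise to separate, so that domination by a product need not be assumed later.

\begin{prop}\label{prop-noise}
If $\G_T(\mu)<\infty$ for some $\mu$ and some $T>0$, then $g$ is separated.
\end{prop}

\begin{proof}
Finiteness gives $P_\mu\ll P_\mu^\otimes$. Equivalent laws have equivalent marginals and almost surely equivalent conditional laws, so $P_\mu^\otimes$ is equivalent to $R_\mu^\otimes$. Therefore $R_\mu\ll R_\mu^\otimes$.

Start $\Xi$ with $Z_0\sim\mu$ and with $H'_0$ a conditionally independent copy of $H_0$ given $B_0$. Then $H,H'$ are conditionally independent copies given the path $B$, so $\hat Z=(Y,B,X')$ has law $R_\mu^\otimes$. Its quadratic variation is $\int_0^t\hat a(\Xi_s)\,\dd s$. Here $\hat a$ has the $(Y,B)$ principal block of $a(Z)$, the $(B,X)$ principal block of $a(Z')$, and
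\[
 \hat a_{YX}=a_{YB}(Z)\,a_{BB}^{-1}\,a_{BX}(Z').
\]
Under $R_\mu$, almost every path $z$ has quadratic variation $\int_0^ta(z_s)\,\dd s$ for all $t\leqslant T$. If $\hat Z$ has this property, then $\hat a(\Xi_T)=a(\hat Z_T)$ by continuity. Since $R_\mu\ll\Law(\hat Z)$ and $Z_T$ has a positive density under $R_\mu$, we obtain
\begin{equation}\label{positive}
 \mathbf P\bigl(\hat a(\Xi_T)=a(\hat Z_T),\ \hat Z_T\in O\bigr)>0
\end{equation}
for every non-empty open set $O$.

Let $f$ be an entry of $a_{YY}$ or $a_{YB}$, and take $O=\{\nabla_xf\neq0\}$. The event in \eqref{positive} requires $f(Y_T,B_T,X_T)=f(Y_T,B_T,X'_T)$. For fixed $(y,b,x)$, the set of $x'$ with $(y,b,x')\in O$ and $f(y,b,x')=f(y,b,x)$ is Lebesgue null by the implicit function theorem. As $\Xi_T$ has a density, the event is null, and so $O$ is empty. This is the first condition in \eqref{noise}.

For an entry $f$ of $a_{XX}$ or $a_{XB}$, the event requires $f(Y'_T,B_T,X'_T)=f(Y_T,B_T,X'_T)$. The same argument in the variable $y$ gives the second condition. It follows that $\hat a_{YX}(\Xi_T)=(a_{YB}a_{BB}^{-1}a_{BX})(\hat Z_T)$. By \eqref{positive}, the open set on which the third condition fails is also empty.
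\end{proof}

\section{Conditioning on endpoints}

The long-time behaviour of the gap will be governed by its counterpart for bridges.

\begin{defn}
The bridge gap under $P_\mu$ is
\[
 \J_T(\mu)=\I\bigl(Y_{[0,T]};X_{[0,T]}\mid B_{[0,T]},Z_0,Z_T\bigr).
\]
\end{defn}

By \eqref{pin}, $\J_T(\mu)\leqslant\G_T(\mu)$. The next theorem converts the vanishing of one bridge gap into local identities.

\begin{theorem}\label{thm-bridge}
Suppose that $g$ is separated, and fix any $\mu$ and $T>0$. Then $\J_T(\mu)=0$ if and only if $\dd\theta$ and $V$ are separated. In that case $\bar\theta=\dd\varphi$ for a smooth function $\varphi$, and
\begin{equation}\label{gauge}
 \ell_T(Z)=\varphi(Z_T)-\varphi(Z_0)+\ell^Y(Y,B)+\ell^X(B,X)
\end{equation}
for measurable path functionals $\ell^Y,\ell^X$.
\end{theorem}

\begin{proof}
If $\dd\theta$ is separated, then $\dd\bar\theta=\overline{\dd\theta}=0$, so $\bar\theta=\dd\varphi$ by the Poincar\'e lemma. The form $\theta-\bar\theta$ is separated. If $V$ is separated too, \eqref{ell} gives \eqref{gauge}. Lemma \ref{lem-rn} applies with $E=(B,Z_0,Z_T)$, by \eqref{ref} and \eqref{pin}, and yields $\J_T(\mu)=0$.

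Conversely, suppose that $\J_T(\mu)=\int\J_T(z)\,\mu(\dd z)=0$. Choose $z$ with $\J_T(z)=0$. By Lemma \ref{lem-rn},
\begin{equation}\label{split}
 \ell_T=\alpha(Y,E)+\beta(X,E)\quad R_z\text{-almost surely},\qquad E=(B,Y_T,X_T).
\end{equation}

\emph{Step 1: a coupling with common endpoints.} Put $s=T/2$. Run the doubled diffusion on $[0,s]$ from $Z_0=Z'_0=z$. On $[s,T]$, let $Z$ continue and steer $Z'$ towards it by Lemma \ref{lem-steer}, using the square root of $a$ in \eqref{double}. The boundary path remains common to both, and $Z'_T=Z_T$.

The exterior rows of this square root depend only on $(y,b)$, and the interior rows only on $(b,x)$. Hence each of the four processes $p_{ij}\Xi$ solves the equation with this noise coefficient and a drift of finite mean energy. By \eqref{energy}, each has a law absolutely continuous with respect to $R_z$, so \eqref{split} applies to it. Moreover, the functional $\ell_T$ is a limit in probability of Riemann sums, so along each process it is given by the integrals in \eqref{ell}.

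All four processes have the same value of $E$. Set $\omega=\delta\theta$, $w=\delta V$ and
\[
 K_t=\int_0^t\omega(\Xi_r)\circ\dd\Xi_r-\int_0^tw(\Xi_r)\,\dd r .
\]
The alternating sum of the four instances of \eqref{split} reads $K_T=0$. Now $K_T-K_s$ is a function of $\Xi_s$ and of Brownian increments after time $s$. It is therefore independent of $K_s$ given $\Xi_s$. Since it equals $-K_s$, there is a measurable function $\chi$ with
\begin{equation}\label{graph}
 K_s=\chi(\Xi_s)\quad\text{almost surely}.
\end{equation}
This identity involves only the unsteered diffusion \eqref{double}.

\emph{Step 2: brackets.} Write \eqref{double} as $\dd\Xi=A_0\,\dd t+\sum_{i\geqslant1}A_i\circ\dd W^i$. The fields $A_i$ with $i\geqslant1$ form a frame. For a vector field $A$ put $A^\sharp=A+\omega(A)\partial_k$, where $k$ is the coordinate of $K$. The pair $(\Xi,K)$ solves the Stratonovich equation with noise fields $A_i^\sharp$ and drift $A_0^\sharp-w\partial_k$. For $i,j\geqslant1$,
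\begin{align*}
 [A_i^\sharp,A_j^\sharp]&=[A_i,A_j]^\sharp+\dd\omega(A_i,A_j)\,\partial_k,\\
 [A_i^\sharp,A_0^\sharp-w\partial_k]&=[A_i,A_0]^\sharp+\bigl(\dd\omega(A_i,A_0)-A_iw\bigr)\partial_k .
\end{align*}
Thus the noise fields and these brackets span the whole tangent space at every point above the open set $O=\{\dd\omega\neq0\}\cup\{\dd w\neq0\}$.

H\"ormander's theorem \cite[Section 2.3]{Nua} states that, for smooth fields with bounded derivatives of all orders, this spanning condition at the starting point makes the law absolutely continuous at every positive time. To apply it, cut off $\omega$ and $w$ outside a large ball. This changes $K$ only if $\Xi$ leaves the ball, an event whose probability tends to zero as the radius grows. Hence, from any starting point above $O$, the pair $(\Xi,K)$ has an absolutely continuous law at positive times.

If $O$ were non-empty, then $\Xi_{s/2}\in O$ with positive probability. By the Markov property, the law of $(\Xi_s,K_s)$ would have a non-zero absolutely continuous part. This contradicts \eqref{graph}, since the graph of $\chi$ is Lebesgue null. Therefore $\delta\,\dd\theta=\dd\omega=0$ and $w$ is constant. As $w$ vanishes where $y=y'$, we also have $\delta V=0$.
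\end{proof}

\section{Finite windows and sensory-active asymmetry}

Our first main result decides \eqref{window} from the coefficients and the initial law.

\begin{theorem}\label{thm-window}
Let $\mu$ be any initial law and let $T>0$. The following are equivalent.
\begin{enumerate}
\item Under $P_\mu$, one has $Y_{[0,T]}\ci X_{[0,T]}\mid B_{[0,T]}$.
\item Under $\mu$, one has $Y_0\ci X_0\mid B_0$, and $g,\theta,V$ are separated.
\item Under $\mu$, one has $Y_0\ci X_0\mid B_0$, the noise satisfies \eqref{noise}, and
\begin{gather}
 \partial_x(v_Y-\Lambda_Yv_B)=0,\qquad\partial_y(v_X-\Lambda_Xv_B)=0,\qquad\partial_y\partial_xv_B=0,\label{drift}\\
 (\partial_yv_B)^\top a_{BB}^{-1}\,\partial_xv_B=0.\label{orth}
\end{gather}
\end{enumerate}
In particular, if \textup{(1)} holds for one $T>0$, it holds for all.
\end{theorem}

\begin{proof}
Suppose first that $g,\theta,V$ are separated. Then \eqref{ell} is the sum of a functional of $(Y,B)$ and a functional of $(B,X)$. Lemma \ref{lem-rn}, applied in both directions, shows that \eqref{window} holds under $P_\mu$ exactly when it holds under $R_\mu$. By \eqref{ref}, this happens exactly when $Y_0\ci X_0\mid B_0$. For the equivalence of (1) and (2), it remains to show that (1) makes $g,\theta,V$ separated.

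Assume (1). Proposition \ref{prop-noise} shows that $g$ is separated. Since $\J_T(\mu)\leqslant\G_T(\mu)=0$, Theorem \ref{thm-bridge} shows that $V$ is separated and that \eqref{gauge} holds. By \eqref{pin}, $\int\G_T(z)\,\mu(\dd z)=\I(Y;X\mid B,Z_0)=0$. So for some $z$, Lemma \ref{lem-rn} gives $\ell_T=\alpha(Y,B)+\beta(X,B)$ almost surely under $R_z$.

Run the doubled diffusion from $Z_0=Z'_0=z$. Each $p_{ij}\Xi$ has law $R_z$, and the alternating sum of \eqref{gauge} gives
\[
 0=\delta\varphi(\Xi_T)-\delta\varphi(\Xi_0)=\delta\varphi(\Xi_T).
\]
Because $\Xi_T$ has a positive density and $\varphi$ is continuous, $\delta\varphi=0$. Hence $\delta\theta=\delta\bar\theta=\dd\,\delta\varphi=0$.

To compare (2) and (3), we may assume by Lemma \ref{lem-g} that $g$ is separated. Put $r_Y=v_Y-\Lambda_Yv_B$ and $r_X=v_X-\Lambda_Xv_B$. By \eqref{schur},
\begin{align*}
 \theta&=r_Y^\top\Gamma_Y^{-1}(\dd y-\Lambda_Y\dd b)+r_X^\top\Gamma_X^{-1}(\dd x-\Lambda_X\dd b)+v_B^\top a_{BB}^{-1}\dd b,\\
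 v^\top gv&=r_Y^\top\Gamma_Y^{-1}r_Y+r_X^\top\Gamma_X^{-1}r_X+v_B^\top a_{BB}^{-1}v_B .
\end{align*}
Inspection of the coefficients of $\dd y$, $\dd x$ and then $\dd b$ shows that $\theta$ is separated exactly when \eqref{drift} holds. In that case $\sum a_{ij}\partial_i\theta_j$ is separated. Indeed, $\theta^Y$ meets only the $(Y,B)$ principal block of $a$, which does not depend on $x$, and likewise for $\theta^X$. Therefore $\partial_y\partial_xV=(\partial_yv_B)^\top a_{BB}^{-1}\partial_xv_B$, and $V$ is separated exactly when \eqref{orth} holds.
\end{proof}

This yields a converse to the sensor-actuator theorem of \cite{Sak}.

\begin{corollary}\label{cor-sa}
Suppose that \eqref{window} holds for some initial law and some $T>0$. Then for each $b$ there are subspaces $\mathsf S_b,\mathsf A_b\subset\R^{d_B}$, orthogonal for $a_{BB}(b)^{-1}$, such that
\[
 v_B(y,b,x)=v_B(0,b,0)+f_S(y,b)+f_A(b,x),\qquad f_S(y,b)\in\mathsf S_b,\quad f_A(b,x)\in\mathsf A_b .
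\]
\end{corollary}

\begin{proof}
By \eqref{drift}, $\partial_yv_B$ depends only on $(y,b)$ and $\partial_xv_B$ only on $(b,x)$. Let $\mathsf S_b$ and $\mathsf A_b$ be spanned by their respective columns as $y$ and $x$ vary. These spaces are orthogonal by \eqref{orth}. Integration in $y$ and in $x$ gives the decomposition.
\end{proof}

\begin{remark}
A division into sensory and active directions is thus forced by conditional independence, although it need not come from coordinates (Example \ref{ex-contact}). The theorem also shows that \eqref{window} implies $Y_0\ci X_0\mid B_0$. For stationary diffusions in our class, a path space boundary on one window is therefore an instantaneous boundary at every time, and the mixture obstruction described in \cite{Sak} does not occur.
\end{remark}

\section{Stationary systems and the distinguishability rate}

In this section and the next, $(Z_t)_{t\in\R}$ is a stationary solution. Its invariant law has a smooth positive density $\pi$ by ellipticity. We assume
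\begin{enumerate}
\item[(H4)] $\displaystyle\int\bigl(|z|^2+|v(z)|^2+|\log\pi(z)|\bigr)\pi(z)\,\dd z<\infty$,
\end{enumerate}
and write $\G_T,\J_T$ for $\G_T(\pi),\J_T(\pi)$. Comparing $\pi$ with a standard Gaussian in \eqref{var} shows that $\G_0=\I(Y_0;X_0\mid B_0)$ is finite.

\subsection{Memory of unobserved coordinates}

Call a division $Z=(U,N)$ of the coordinates \emph{admissible} if $a_{UU}$ depends only on $u$. The choice $U=B$ is always admissible. If $g$ is separated, so are $U=(B,X)$ and $U=(Y,B)$. Let $k_z$ be the law of $(U_{[0,1]},N_1)$ under $P_z$. The next lemma bounds what the unobserved past can say about the observed future.

\begin{lemma}\label{lem-memory}
For an admissible division, $k_z$ and $k_{z'}$ are equivalent whenever $z,z'$ have the same $u$-component. Moreover, there is $\kappa<\infty$ such that
\begin{equation}\label{memory}
 \I\bigl(Z_{\leqslant t};\,U_{\geqslant t},N_{\geqslant t+1}\mid\Pi\bigr)\leqslant\kappa
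\end{equation}
for every $t$ and every function $\Pi$ of $Z_{\leqslant t}$ which determines $U_t$.
\end{lemma}

\begin{proof}
Let $k^0_z$ be the law of $(U_{[0,1]},N_1)$ under $R_z$. Choose the square root of $a$ as in \eqref{double}, with $U$ in place of $B$. Under $P_z$, apply Lemma \ref{lem-steer} on $[0,1]$ with $\alpha=v(Z)$ and $Z'_0=z'$. Then $(U'_{[0,1]},N'_1)=(U_{[0,1]},N_1)$. By \eqref{energy} and data processing,
\begin{equation}\label{harnack}
 \KL(k_z\|k^0_{z'})\leqslant c\Bigl(|z-z'|^2+\bE_z\int_0^1|v(Z_r)|^2\dd r\Bigr),
\end{equation}
with $c$ depending only on $a$. The case $v=0$, used in both directions, shows that $k^0_z$ and $k^0_{z'}$ are equivalent. Since $k_z$ is equivalent to $k_z^0$, the first assertion follows.

For the second, take $t=0$. Given $Z_{\leqslant0}$, the pair $(U_{[0,1]},N_1)$ has law $k_{Z_0}$. Apply \eqref{var} with the kernel $k^0_{(U_0,0)}$, followed by \eqref{harnack}, to obtain
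\[
 \I(Z_{\leqslant0};U_{[0,1]},N_1\mid\Pi)\leqslant c\int(|z|^2+|v|^2)\,\pi\,\dd z .
\]
The pair determines $Z_1$, so adjoining $Z_{\geqslant1}$ adds no information, by the Markov property.
\end{proof}

We fix one $\kappa$ valid for all admissible divisions.

\subsection{Existence of the rate}

Our second main result determines the gap up to a bounded error.

\begin{theorem}\label{thm-rate}
Suppose that $g$ is separated. Then $\gamma=\sup_{\tau>0}\J_\tau/\tau$ is finite and
\[
 \sup_{T>0}|\G_T-\gamma T|<\infty .
\]
Moreover, $\gamma=0$ if and only if $\dd\theta$ and $V$ are separated.
\end{theorem}

\begin{proof}
Put $\rho=\frac12\int v^\top gv\,\pi\,\dd z$. The law $R_{\pi^\otimes}$ satisfies \eqref{window} by \eqref{ref}. Hence \eqref{var} and \eqref{energy} give
\begin{equation}\label{crude}
 \J_T\leqslant\G_T\leqslant\KL(P_\pi\|R_{\pi^\otimes})\leqslant\G_0+\rho T .
\end{equation}

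Take a partition $0=t_0<\dots<t_q=T$, and let $Y^*,X^*$ be the values of $Y,X$ at its points. In this proof, paths without a subscript are restricted to $[0,T]$. The chain rule gives
\begin{equation}\label{skeleton}
 \G_T=\I(Y^*;X\mid B)+\I(Y;X^*\mid B,Y^*)+\I(Y;X\mid B,Y^*,X^*).
\end{equation}
Given $Z_{t_0},\dots,Z_{t_q}$, the pieces of $Z$ between consecutive points are independent bridges. They remain independent when each is further conditioned on its own boundary path. The last term in \eqref{skeleton} therefore equals $\sum_j\J_{t_j-t_{j-1}}$.

Suppose now that all intervals have length at least one, and put $U=(B,X)$. Expand
\[
 \I(Y^*;X\mid B)=\sum_{j=0}^q\I(Y_{t_j};X\mid B,Y_{t_0},\dots,Y_{t_{j-1}}).
\]
By \eqref{move} and \eqref{memory}, the term $j=0$ is at most
\[
 \I(Y_0;U\mid B_0)=\G_0+\I(Y_0;U\mid U_0)\leqslant\G_0+\kappa .
\]
For $j\geqslant1$, put $t=t_j$ and $F=[t-1,t]$. By \eqref{move}, the $j$th term is at most
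\begin{multline*}
 \I\bigl(Y_t;X_F,Z_{[0,t-1]},U_{[t,T]}\mid B_F\bigr)\\
 =\I(Y_t;X_F\mid B_F)+\I(Y_t;Z_{[0,t-1]}\mid U_F)+\I(Y_t;U_{[t,T]}\mid U_F,Z_{[0,t-1]}).
\end{multline*}
The first summand is at most $\G_1$. The second is at most $\I(Z_{[0,t-1]};U_F,Y_t\mid U_{t-1})$, which is at most $\kappa$ by \eqref{memory} at time $t-1$. The third is at most $\kappa$ by \eqref{memory} at time $t$.

By \eqref{pin}, the middle term of \eqref{skeleton} is at most $\I(Y;X^*\mid B)$, which obeys the same bounds with $X$ and $Y$ exchanged. With $C=2(\G_0+\rho+2\kappa)$, we have shown that
\begin{equation}\label{sandwich}
 \sum_{j=1}^q\J_{t_j-t_{j-1}}\leqslant\G_T\leqslant\sum_{j=1}^q\J_{t_j-t_{j-1}}+(q+1)C .
\end{equation}
The lower bound holds for every partition.

Use intervals of length $\tau$, except for a last one of length in $[\tau,2\tau)$, whose contribution is bounded by \eqref{crude}. Then
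\[
 \frac{\J_\tau}\tau\leqslant\liminf_{T\to\infty}\frac{\G_T}T\leqslant\limsup_{T\to\infty}\frac{\G_T}T\leqslant\frac{\J_\tau+C}\tau .
\]
The first inequality holds for all $\tau>0$, and the last for $\tau\geqslant1$. Taking the supremum on the left and letting $\tau\to\infty$ on the right shows that $\G_T/T\to\gamma\leqslant\rho$. It follows that $\gamma\tau-C\leqslant\J_\tau\leqslant\gamma\tau$ for $\tau\geqslant1$. The case $q=1$ of \eqref{sandwich} now gives $|\G_T-\gamma T|\leqslant2C$ for $T\geqslant1$, and \eqref{crude} covers $T<1$. The last assertion follows from Theorem \ref{thm-bridge}.
\end{proof}

\section{Boundaries over the whole time axis}

To pass from bridges to \eqref{axis}, we must know that distant endpoints are forgotten even after the entire boundary path has been observed. In this section $B$ denotes the whole path $B_\R$. The Markov property and \eqref{pin} give
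\begin{equation}\label{condmarkov}
 H_{\leqslant t}\ci H_{\geqslant t}\mid(H_t,B).
\end{equation}
The next lemma is an information version of conditional ergodicity \cite{vH,TvH}. The last step of its proof follows Barron \cite{Bar}.

\begin{lemma}\label{lem-mix}
The numbers $c_n=\I(H_0;H_{\leqslant-n}\mid B)$, $n\geqslant1$, tend to zero.
\end{lemma}

\begin{proof}
They are non-increasing, and $c_1\leqslant\I(Z_{\leqslant-1};B_{\geqslant-1},H_0\mid B_{\leqslant-1})\leqslant\kappa$. Expand $\I(H_{\leqslant-n};H_0,H_1\mid B)$ in both orders, using \eqref{condmarkov} and stationarity. This gives
\[
 \I(H_{\leqslant-n};H_0\mid H_1,B)=c_n-c_{n+1}\longrightarrow0 .
\]
Let $F$ be bounded and measurable for $\mathcal T=\bigcap_n\sigma(B,H_{\leqslant-n})$. The last display shows that $F\ci H_0\mid(H_1,B)$, while \eqref{condmarkov} shows that $F\ci H_1\mid(H_0,B)$. Therefore
\begin{equation}\label{twice}
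 \bE[F\mid H_0,B]=\bE[F\mid H_0,H_1,B]=\bE[F\mid H_1,B].
\end{equation}

The law of $(H_0,H_1,B)$ can be generated in three stages. First draw $(B_{\leqslant0},H_0)$, then draw $(B_{[0,1]},H_1)$ from $k_{Z_0}$ with $U=B$, and finally draw $B_{\geqslant1}$ given $Z_1$. In the second stage, replace $Z_0$ by $(0,B_0,0)$. By Lemma \ref{lem-memory} the new law is equivalent to the old one, and under it $H_0\ci H_1\mid B$. The two outer members of \eqref{twice} are fixed functions of $(H_0,B)$ and $(H_1,B)$. Under the new law they are almost surely equal and conditionally independent given $B$, so they coincide with a function of $B$. By equivalence, this also holds under the original law. Hence $H_0\ci\mathcal T\mid B$.

Put $\nu_n=\Law(H_0\mid B,H_{\leqslant-n})$ and $\nu=\Law(H_0\mid B)$. Reverse martingale convergence gives $\nu_m\to\Law(H_0\mid\mathcal T)=\nu$ weakly, almost surely. For $m>n$, the chain rule gives $\bE\,\KL(\nu_n\|\nu_m)=c_n-c_m$. By lower semicontinuity and Fatou's lemma,
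\[
 c_n=\bE\,\KL(\nu_n\|\nu)\leqslant\liminf_{m\to\infty}\bE\,\KL(\nu_n\|\nu_m)=c_n-\lim_{m\to\infty}c_m .
\]
As $c_n$ is finite, the limit is zero.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{thm-class}
Under \textup{(H1)--(H4)}, exactly one of the following cases occurs.
\begin{enumerate}
\item All of $g,\theta,V,\log\pi$ are separated. Then $\G_T=0$ for all $T$.
\item All of $g,\dd\theta,V$ are separated, but $\theta$ or $\log\pi$ is not. Then $\G_T>0$ for all $T>0$, and $\sup_T\G_T<\infty$.
\item The metric $g$ is separated, but $\dd\theta$ or $V$ is not. Then $\G_T=\gamma T+O(1)$ with $0<\gamma<\infty$.
\item The metric $g$ is not separated. Then $\G_T=\infty$ for all $T>0$.
\end{enumerate}
Moreover, $Y_\R\ci X_\R\mid B_\R$ if and only if $g,\dd\theta,V$ are separated, that is, exactly in cases \textup{(1)} and \textup{(2)}.
\end{theorem}

\begin{proof}
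Since $\pi$ is continuous and positive, $Y_0\ci X_0\mid B_0$ holds exactly when $\log\pi$ is separated. The four cases then follow from Proposition \ref{prop-noise} and Theorems \ref{thm-window} and \ref{thm-rate}.

For the last assertion, note that the Markov property gives
\begin{equation}\label{inside}
 \I\bigl(Y_{[s,t]};X_{[s,t]}\mid B,H_s,H_t\bigr)=\J_{t-s},
\end{equation}
because the boundary path outside $[s,t]$ is independent of $Z_{[s,t]}$ given $(Z_s,Z_t)$.

Suppose that $g,\dd\theta,V$ are separated, so that every $\J_T$ vanishes. Let $F=[-m,m]$ and $n>m$, with $m,n$ integers. By the chain rule and \eqref{inside},
\begin{align*}
 \I(Y_F;X_F\mid B)&\leqslant\I(Y_F;H_{-n},H_n\mid B)+\J_{2n}\\
 &\leqslant\I(H_{\geqslant-m};H_{\leqslant-n}\mid B)+\I(H_{\leqslant m};H_n\mid B)=2c_{n-m},
\end{align*}
where the last equality uses \eqref{condmarkov} and stationarity. Lemma \ref{lem-mix} gives $Y_F\ci X_F\mid B$. Since $m$ is arbitrary, \eqref{axis} follows by a monotone class argument.

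Conversely, assume \eqref{axis} and let $F=[0,1]$. By \eqref{pin} and \eqref{inside}, $\J_1=0$. By \eqref{pin} and the Markov property, we also have $\I(Y_F;X_F\mid B_{\geqslant0},Z_0)=0$. The chain rule and \eqref{memory}, with $U=B$, now give
\[
 \int\G_1(z)\,\pi(z)\,\dd z=\I(Y_F;X_F\mid B_F,Z_0)\leqslant\I(Y_F;B_{\geqslant1}\mid B_F,Z_0)\leqslant\kappa .
\]
Thus $\G_1(z)<\infty$ for some $z$, and $g$ is separated by Proposition \ref{prop-noise}. Since $\J_1=0$, Theorem \ref{thm-bridge} shows that $\dd\theta$ and $V$ are separated.
\end{proof}

\section{Examples}

We begin with the linear case, where the classification can be compared with the spectral criterion.

\begin{example}
Let $a=I$ and $v=-Mz$, where the eigenvalues of $M$ have positive real parts. Then $V=\frac12|Mz|^2-\frac12\operatorname{tr}M$, and $\dd\theta$ and $V$ are separated exactly when
\[
 (M-M^\top)_{YX}=0,\qquad(M^\top M)_{YX}=0 .
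\]
The inverse spectral density is proportional to $M^\top M+i\lambda(M^\top-M)+\lambda^2I$, so this is the condition of \cite{Dah,FS}. Now take scalar blocks and
\[
 M=\begin{pmatrix}2&1&m\\1&2&1\\m&1&2\end{pmatrix},\qquad m\in\{0,-\tfrac14\}.
\]
Both matrices are positive definite, the process is reversible with $\pi\propto e^{-z^\top Mz}$, and $(M^2)_{YX}=1+4m$. For $m=0$ the equilibrium potential splits, yet the gap grows linearly. For $m=-\frac14$ the potential does not split, yet the gap is bounded and \eqref{axis} holds. Splitting of the equilibrium potential is thus neither sufficient nor necessary for a vanishing rate. A diagonal $M$ gives case (1), and a constant $a$ with $(a^{-1})_{YX}\neq0$ gives case (4), so all four cases occur.
\end{example}

The bounded case also contains nonlinear systems with direct forces between the two sides.

\begin{example}
On $\R^3$ let $\mathcal U=y^4+b^4+x^4+(y-b)^2+(b-x)^2$. Let $\psi>0$ be the normalised ground state of $-\frac12\nabla^2+\mathcal U$, with eigenvalue $e_0$. Take $a=I$ and $v=\nabla\log\psi$. This is the ground state process \cite{Sim}. It does not explode, $\pi=\psi^2$, and (H4) holds because $\psi$ decays exponentially and $\nabla\psi\in L^2$. Here $\dd\theta=0$ and $V=\nabla^2\psi/(2\psi)=\mathcal U-e_0$, so \eqref{axis} holds.

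Suppose that $\partial_y\partial_x\log\psi\equiv0$. Then $\theta$ is separated, and \eqref{orth} gives $(\partial_y\partial_b\log\psi)(\partial_x\partial_b\log\psi)\equiv0$. Since $\psi$ is real analytic, one factor vanishes identically, say the first. Then $\log\psi$ is a function of $y$ plus a function of $(b,x)$, and so is $V$. This contradicts $\partial_y\partial_bV=-2$. Hence $\partial_xv_Y\not\equiv0$, and the system is in case (2).
\end{example}

The next boundary is not a sensor-actuator system in any boundary coordinates.

\begin{example}\label{ex-contact}
Let $(d_Y,d_B,d_X)=(2,3,1)$ and $a=I$. On the boundary space take the orthonormal frame
\[
 e_1=(\cos b_3,\sin b_3,0),\qquad e_2=(-\sin b_3,\cos b_3,0),\qquad e_3=(0,0,1).
\]
Put $v_Y=-y$, $v_X=-x$ and $v_B=-b+y_1e_1+y_2e_3+xe_2$. By Theorem \ref{thm-window}, \eqref{window} holds from every deterministic starting point. The coordinates $B_1,B_2$ are driven by both sides, so $d$-separation does not detect this independence. An active coordinate, whose drift does not depend on $y$, would have a non-zero differential annihilating $\mathsf S_b=\operatorname{span}(e_1,e_3)$. No such coordinate exists even locally, because $[e_3,e_1]=e_2$.
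\end{example}

The last example shows that (H2) cannot be dropped.

\begin{example}\label{ex-reveal}
Let $(d_Y,d_B,d_X)=(1,2,1)$ and $a_{BB}=\operatorname{diag}(2+\tanh y,\,2+\tanh x)$. The quadratic variation of $B$ determines both $Y$ and $X$. Thus \eqref{window} holds for every drift and every initial law.
\end{example}

\section{Summary remarks}

For diffusions satisfying (H1)--(H3), and (H4) in the stationary statements, screening by the boundary history is decided by local conditions.
\begin{enumerate}
\item Separation of the noise metric $g$ decides whether the stationary gap is finite.
\item Separation of $g$, $\dd\theta$ and $V$ is equivalent to a vanishing distinguishability rate, to a bounded gap, and to conditional independence over the whole time axis.
\item Exact independence on a finite window requires in addition that $\theta$ be separated and that the initial law factorise. It forces orthogonal sensory and active directions in the boundary.
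\end{enumerate}
We have not treated degenerate noise, or boundary noise whose covariance depends on the hidden state. In the latter case the boundary path reveals functions of that state exactly, and Example \ref{ex-reveal} shows that a criterion must take a different form.

\end{document}
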